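# A full measure universal set need not be strongly meager

Claude

*Autonomous unpublished manuscript*

## §1. Definitions and the main result

**1. Definition.** (1) An *affine copy* of $X\subseteq\mathbb R$ is a set $x+tX$ with $x\in\mathbb R$ and $t\ne0$. We write $|A|$ for the Lebesgue measure of $A$, and *null* means Lebesgue null.

(2) $X$ is *strongly meager* if $X+G\neq\mathbb R$ for every null $G$. Equivalently, every null set is disjoint from some translate of $X$.

(3) $X$ is *full measure universal* if every null set is disjoint from some affine copy of $X$.

(4) $\operatorname{cov}(\mathcal N)$ is the least number of null sets that cover $\mathbb R$, and $\operatorname{cof}(\mathcal N)$ is the least size of a family of null sets that is cofinal under inclusion.

**2. Theorem.** (a) Assume $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)$. Then there are a $\mathbb Q$-linear subspace $X\subseteq\mathbb R$ and a compact null set $K$ such that $X+K=\mathbb R$, and yet for every null $G$ and almost every $t$ some translate of $tX$ is disjoint from $G$. In particular, $X$ is full measure universal and is not strongly meager.

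(b) If at least $\aleph_2$ Cohen reals are added to a model of ZFC, then in the extension every full measure universal set is countable.

**3. Discussion and plan.** Jung and Lai [8] proved that a set has an affine copy in every comeager set if and only if it has strong measure zero. By the Galvin–Mycielski–Solovay theorem, this means that for category the dilations add nothing to the translations. In [8, §4] they made two conjectures for measure:

- (I) A set is full measure universal if and only if it is strongly meager.
- (II) No uncountable set is full measure universal.

The second is their full measure version of the Erdős similarity conjecture. Theorem 2 shows that **both conjectures are independent of ZFC**. Both fail under the hypothesis of (a), which follows from CH and from Martin's axiom. Both hold in the models of (b), since countable sets are strongly meager.

The failure of (II) under CH was known, since CH gives uncountable strongly meager sets. Erdős, Kunen and Mauldin [7] proved that a nonempty perfect set is not strongly meager. Yavicoli [12] recently proved that it is not even full measure universal, so that (I) and (II) hold for analytic sets. Carlson [5] showed that in Cohen extensions the strongly meager sets are countable.

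Part (a), our main result, is proved in §2. Part (b) is proved in §3 by combining Carlson's forcing argument with Yavicoli's theorem. This is the only place where the preprint [12] is used. In §4 we determine, under the hypothesis of (a), which analytic sets of dilations give a class larger than the strongly meager sets. In §5 we show that under Martin's axiom the full measure universal sets do not form an ideal, although their category counterparts form a $\sigma$-ideal [8]. For strongly meager subsets of ${}^\omega2$, the corresponding result under CH is due to Bartoszyński and Shelah [3]. We make no claim about the original conjecture of Erdős on sets of positive measure.

## §2. The proof of Theorem 2(a)

**4. Notation.** (1) $\|u\|$ is the distance from $u$ to $\mathbb Z$, and $\hat f(\xi)=\int f(u)e^{-2\pi i\xi u}\,du$. For an integer $M\ge1$ let $J_M=\{t:1/M\le|t|\le M\}$. Throughout this section $\nu$ is a fixed atomless Borel probability measure on $\mathbb R$.

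(2) A *slalom* is a sequence $S=\langle S(n):n<\omega\rangle$ in which $S(n)$ is a set of at most $n+1$ integers. By Bartoszyński's characterization of $\operatorname{cof}(\mathcal N)$ (see [1] and [2, §2.3]), there is a family $\mathcal S$ of $\operatorname{cof}(\mathcal N)$ slaloms such that for every $f:\omega\to\mathbb Z$ some $S\in\mathcal S$ satisfies $f(n)\in S(n)$ for all but finitely many $n$. We close $\mathcal S$ under finite changes, so that we may require $f(n)\in S(n)$ for all $n$.

(3) Let $q_n=5(n+1)$. A *scale* is a sequence $\langle\lambda_n:n<\omega\rangle$ of positive integers such that $q_n\lambda_n$ divides $\lambda_{n+1}$. Given a scale, we define compact sets
$$K=\{u\in[0,1]:\|\lambda_nu\|\ge1/q_n\text{ for all }n\},$$
$$C=\{u\in[0,1]:\lambda_nu\in[0,1/q_n]+\mathbb Z\text{ for all }n\}.$$
The digits $\lfloor q_n\lambda_nu\rfloor\bmod q_n$ are independent and uniformly distributed as $u$ ranges over $[0,1)$. None of them is $0$ on $K$. Hence $|K|\le\prod_n(1-1/q_n)=0$.

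(4) Let $\varphi_n$ be the $1$-periodic function equal to $q_n$ on $[0,1/q_n)$ and to $0$ on $[1/q_n,1)$. Put
$$g_0=1_{[0,1)},\qquad g_{n+1}(u)=g_n(u)\varphi_n(\lambda_nu).$$
The function $g_n$ is constant on each interval $[i/\lambda_n,(i+1)/\lambda_n)$, and all $g_m$ with $m\ge n$ have the same integral over that interval. So the measures $g_n(u)\,du$ converge weakly to a probability measure $\sigma$, and $\sigma(C)=1$.

(5) A Borel set $H$ is *negligible* if $\sigma(z+H)=0$ for every $z\in\mathbb R$. By Fubini's theorem a negligible set is null.

**5. Outline of the proof.** We shall choose the scale so that, for each null $G$, the set $t^{-1}G$ is contained in a negligible set for $\nu$-almost every $t$. Then no translate of $t^{-1}G$ can stop us from putting a point of a given translate of $C$ into $X$. By Lemma 6, such points suffice to make $X+K=\mathbb R$. Slaloms reduce the number of requirements of both kinds to $\operatorname{cof}(\mathcal N)$, and we meet them by recursion.

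Lemma 6 adapts the covering argument of Elekes and Steprāns [6]. Lemma 8 is an elementary one-dimensional relative of Wolff's circular maximal inequality [11]; maximal operators of Cantor measures were studied by Łaba and Pramanik [9]. Lemma 9 is a multiplicative form of the fact that the sum of a null set and a sufficiently narrow tree is null (Shelah [10, Theorem 13]). The recursion in Lemma 10 extends the standard construction of a strongly meager set [4, §5].

**6. Lemma.** For every scale and every slalom $S$ there is a real $c_S$ with the following property. If $u\in c_S+C$ and $\lfloor q_n\lambda_nz\rfloor\in S(n)$ for all $n$, then $z\in u+K+\mathbb Z$.

*Proof.* Since $q_n>4(n+1)$, there is $h(n)\in\{0,\dots,q_n-1\}$ such that
$$i-h(n)\not\equiv-1,0,1,2\pmod{q_n}\qquad\text{for all }i\in S(n).$$
Let $c_S=\sum_nh(n)/(q_n\lambda_n)$. The terms of index less than $n$ contribute an integer to $\lambda_nc_S$. The terms of index greater than $n$ contribute at most
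$$\lambda_n\sum_{m>n}\Bigl(\frac1{\lambda_m}-\frac1{\lambda_{m+1}}\Bigr)\le\frac1{q_n}.$$
So $q_n\lambda_nu\in[h(n),h(n)+2]+q_n\mathbb Z$ for $u\in c_S+C$. With $i=\lfloor q_n\lambda_nz\rfloor$ we get
$$q_n\lambda_n(z-u)\in[i-h(n)-2,\ i-h(n)+1]+q_n\mathbb Z\subseteq[1,q_n-1]+q_n\mathbb Z .$$
Thus $\|\lambda_n(z-u)\|\ge1/q_n$ for all $n$, and the fractional part of $z-u$ lies in $K$. ∎

For $f,h\in L^2(\mathbb R)$ and $t\neq0$ put
$$A_hf(t)=\sup_{z\in\mathbb R}\Bigl|\int f(z+tu)h(u)\,du\Bigr|.$$
This is lower semicontinuous in $t$ and subadditive in $h$. By the Cauchy–Schwarz inequality,
$$A_hf(t)\le\sqrt M\,\|f\|_2\|h\|_2\qquad(t\in J_M).\tag{1}$$

**7. Lemma.** Let $g$ and $\varphi$ be bounded measurable functions, where $g$ vanishes outside $[0,1]$ and $\varphi$ is $1$-periodic with mean $0$. Let $M\ge1$ and $\varepsilon>0$. Then for every sufficiently large integer $\lambda$ the function $h(u)=g(u)\varphi(\lambda u)$ satisfies
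$$\int_{J_M}A_hf\,d\nu\le\varepsilon\|f\|_2\qquad\text{for all }f\in L^2(\mathbb R).$$

*Proof.* Choose a trigonometric polynomial $\psi$ with mean $0$, and then a function $\gamma\in L^2(\mathbb R)$ with compactly supported Fourier transform, so that
$$\|g\|_\infty\|\varphi-\psi\|_{L^2[0,1]}\le\frac{\varepsilon}{4\sqrt M},\qquad\|\psi\|_\infty\|g-\gamma\|_2\le\frac{\varepsilon}{4\sqrt M}.$$
Let $h'(u)=\gamma(u)\psi(\lambda u)$ and $B=\|\gamma\|_2\|\psi\|_\infty$. For every positive integer $\lambda$ we have $\|h'\|_2\le B$ and $\|h-h'\|_2\le\varepsilon/(2\sqrt M)$. By (1), it is enough to prove the estimate for $h'$, with $\varepsilon/2$ in place of $\varepsilon$.

Take a positive integer $L$ such that $\psi$ has degree at most $L$ and $\hat\gamma$ vanishes outside $[-L,L]$. Let $\lambda>L$. The Fourier transform of $h'$ vanishes outside the symmetric set
$$\Sigma=\bigcup_{0<|k|\le L}[k\lambda-L,\ k\lambda+L].$$
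The Fourier transform of $u\mapsto f(z+tu)$ has modulus $|t|^{-1}|\hat f(\xi/t)|$, which does not depend on $z$. Hence Plancherel's theorem and the Cauchy–Schwarz inequality give
$$A_{h'}f(t)^2\le MB^2\int_{\{\eta:\ t\eta\in\Sigma\}}|\hat f(\eta)|^2\,d\eta\qquad(t\in J_M).\tag{2}$$

For fixed $\eta$, the set $\{t\in J_M:t\eta\in\Sigma\}$ is empty if $|\eta|<(\lambda-L)/M$. Otherwise it is covered by $2L$ intervals of length at most $2LM/(\lambda-L)$. The distribution function of $\nu$ is uniformly continuous, so this set has $\nu$-measure at most some $\theta_\lambda$, where $\theta_\lambda$ is independent of $\eta$ and tends to $0$ as $\lambda\to\infty$. Integrating (2), we obtain
$$\Bigl(\int_{J_M}A_{h'}f\,d\nu\Bigr)^2\le\int_{J_M}(A_{h'}f)^2\,d\nu\le MB^2\theta_\lambda\|f\|_2^2 .$$
This gives the required estimate for large $\lambda$. ∎

**8. Lemma.** There are a scale and constants $B_M$ such that for every $M\ge1$ and every open $V$ of finite measure, the function $\Phi_V(t)=\sup_z\sigma(z+t^{-1}V)$ satisfies
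$$\int_{J_M}\Phi_V\,d\nu\le B_M|V|^{1/2}.$$

*Proof.* The function $g_n$ depends only on $\lambda_0,\dots,\lambda_{n-1}$, and
$$h_n(u):=g_{n+1}(u)-g_n(u)=g_n(u)\bigl(\varphi_n(\lambda_nu)-1\bigr).$$
So by Lemma 7 we can choose a scale recursively such that
$$\int_{J_{n+1}}A_{h_n}f\,d\nu\le2^{-n}\|f\|_2\qquad\text{for all }n\text{ and }f.$$

Since $V$ is open, $\Phi_V$ is lower semicontinuous, and weak convergence gives
$$\sigma(z+t^{-1}V)\le\liminf_n\int1_V(-tz+tu)\,g_n(u)\,du.$$
Therefore $\Phi_V\le A_{g_M}1_V+\sum_{n\ge M}A_{h_n}1_V$. By (1) we may take $B_M=\sqrt M\|g_M\|_2+1$. ∎

We fix this scale for the rest of the section.

**9. Lemma.** For every null set $G$ there is a family of at most $\operatorname{cof}(\mathcal N)$ negligible sets such that, for $\nu$-almost every $t$, the set $t^{-1}G$ is contained in a member of the family.

*Proof.* It is enough to treat $t\in J_M$ for a fixed $M$. Take a sequence of bounded open intervals of total length less than $1/4$ that covers each point of $G$ infinitely often. Cutting it into sufficiently long consecutive blocks, we get finite unions of intervals $U_k$, $k\ge1$, with
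$$|U_k|<4^{-k},\qquad G\subseteq\limsup_kU_k.$$
Choose open sets $V_k\supseteq\overline{U_k}$ with $|V_k|\le4^{-k}$. By compactness there is $\delta_k>0$ such that
$$t^{-1}U_k\subseteq s^{-1}V_k\qquad\text{whenever }s,t\in J_M\text{ and }|s-t|<\delta_k.\tag{3}$$

Lemma 8 gives $\sum_kk^3\int_{J_M}\Phi_{V_k}\,d\nu<\infty$. So $\nu$-almost every $t\in J_M$ lies in one of the sets
$$T_m=\{t\in J_M:\Phi_{V_k}(t)\le k^{-3}\text{ for all }k\ge m\},\qquad m\ge1.$$

Fix $m\ge1$ and $S\in\mathcal S$. For each $k\ge m$ and $i\in S(k)$, choose $s_{k,i}\in T_m$ with $\lfloor s_{k,i}/\delta_k\rfloor=i$, if there is one. Let $W_k$ be the union of the sets $s_{k,i}^{-1}V_k$, and let $H_{m,S}=\limsup_kW_k$. For every $z$ we have
$$\sigma(z+W_k)\le(k+1)k^{-3},$$
so $H_{m,S}$ is negligible by the Borel–Cantelli lemma.

If $t\in T_m$, take $S\in\mathcal S$ with $\lfloor t/\delta_k\rfloor\in S(k)$ for all $k\ge1$. By (3), $t^{-1}U_k\subseteq W_k$ for all $k\ge m$. Hence $t^{-1}G\subseteq H_{m,S}$. ∎

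**10. Lemma.** Assume $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)=\kappa$. There is a $\mathbb Q$-linear subspace $X\subseteq\mathbb R$ such that $X+K=\mathbb R$, and for every null $G$ and $\nu$-almost every $t$ some translate of $tX$ is disjoint from $G$.

*Proof.* Take a cofinal family of $\kappa$ null sets, each closed under multiplication by rationals. Apply Lemma 9 to every $G$ in this family. Replace each resulting negligible set $H$ by $\bigcap_{r\in\mathbb Q\setminus\{0\}}rH$, which still contains $t^{-1}G$ whenever $H$ does. We obtain negligible sets $H_\alpha$, $\alpha<\kappa$, such that:

- (i) $rH_\alpha=H_\alpha$ for every rational $r\ne0$;
- (ii) for every null $G$ and $\nu$-almost every $t$ there is $\alpha$ with $t^{-1}G\subseteq H_\alpha$.

Let $\mathcal S=\{S_\alpha:\alpha<\kappa\}$. We choose reals $z_\alpha$ and $u_\alpha$ by recursion on $\alpha<\kappa$. Let $X_\alpha$ be the $\mathbb Q$-span of $\{1\}\cup\{u_\beta:\beta<\alpha\}$. It has fewer than $\kappa$ elements. We maintain
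$$X_\alpha\cap(z_\beta+H_\beta)=\emptyset\qquad\text{for all }\beta<\alpha.\tag{4}$$
This condition passes to limit stages.

At stage $\alpha$, the set $X_\alpha-H_\alpha$ is a union of fewer than $\operatorname{cov}(\mathcal N)$ null sets. Choose $z_\alpha$ outside it, so that $X_\alpha\cap(z_\alpha+H_\alpha)=\emptyset$.

Every Borel probability measure on $\mathbb R$ is an image of Lebesgue measure on $(0,1)$. Hence fewer than $\operatorname{cov}(\mathcal N)$ sets of $\sigma$-measure zero cannot cover $C$. Since the $H_\beta$ are negligible, we can choose
$$u_\alpha\in(c_{S_\alpha}+C)\setminus\bigcup\bigl\{r^{-1}(z_\beta-y)+H_\beta:\ \beta\le\alpha,\ y\in X_\alpha,\ r\in\mathbb Q\setminus\{0\}\bigr\}.$$
By (i), $y+ru_\alpha\notin z_\beta+H_\beta$ for all such $\beta,y,r$. Thus (4) holds for $\alpha+1$.

Let $X=\bigcup_{\alpha<\kappa}X_\alpha$. Given $z\in\mathbb R$, take $\alpha$ with $\lfloor q_n\lambda_nz\rfloor\in S_\alpha(n)$ for all $n$. Lemma 6 gives $z\in u_\alpha+\mathbb Z+K\subseteq X+K$.

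Finally, if $t^{-1}G\subseteq H_\alpha$, then (4) gives $(tX-tz_\alpha)\cap G=\emptyset$. By (ii) this proves the second assertion. ∎

**11. Proof of Theorem 2(a).** Apply Lemma 10 with a probability measure $\nu$ that has the same null sets as Lebesgue measure. ∎

## §3. The proof of Theorem 2(b)

We use the following special case of [12, Theorem 1.1].

**12. Theorem** (Yavicoli). For every nonempty perfect set $P\subseteq\mathbb R$ there is a null set that meets every affine copy of $P$.

**13. Lemma.** Let $Y\subseteq\mathbb R$ be uncountable, $M\ge1$ and $\varepsilon>0$. There are a finite $F\subseteq Y$ and a finite union $U$ of rational open intervals such that $|U|<\varepsilon$ and
$$(x+tF)\cap U\neq\emptyset\qquad\text{for all }(x,t)\in[-M,M]\times J_M.\tag{5}$$

*Proof.* The closure of $Y$ contains a nonempty perfect set. By Theorem 12 there is an open $W$ with $|W|<\varepsilon$ that meets every affine copy of $\overline Y$. Being open, $W$ also meets every affine copy of $Y$.

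So the open sets $\{(x,t):x+ta\in I\}$, where $a\in Y$ and $I\subseteq W$ is a rational open interval, cover the compact set $[-M,M]\times J_M$. A finite subcover gives $F$ and $U$. ∎

**14. Proof of Theorem 2(b).** We follow Carlson [5]. Let $\kappa\ge\aleph_2$, and let $\mathbb C_\kappa$ be the forcing by finite partial functions from $\kappa$ to $2$. Let $\mathbb P$ be the set of finite sequences $\langle U_i:i<n\rangle$, ordered by extension, in which each $U_i$ is a finite union of rational open intervals with $|U_i|<2^{-i}$. Since $\mathbb P$ is countable and atomless, it is equivalent to Cohen forcing.

A subset of a full measure universal set is full measure universal, so it is enough to consider a set $X$ of size $\aleph_1$ in the extension by $\mathbb C_\kappa$. By the countable chain condition, $X$ belongs to the extension by $\aleph_1$ of the coordinates. The remaining forcing is equivalent to $\mathbb P\times\mathbb C_\kappa$. We may therefore assume that $X$ is in the ground model and force with $\mathbb P\times\mathbb C_\kappa$.

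The generic sequence for $\mathbb P$ defines a null set $G=\limsup_iU_i$. We claim that $G$ meets every affine copy of $X$. If not, there are $M$, names $\dot x,\dot t$, and a condition forcing
$$(\dot x,\dot t)\in[-M,M]\times J_M\quad\text{and}\quad(\dot x+\dot tX)\cap\dot G=\emptyset .$$
For each $a\in X$, extend this condition to some $(p_a,r_a)$ which forces
$$\dot x+\dot ta\notin\dot U_i\quad\text{for all }i\ge\operatorname{length}(p_a).$$
By the $\Delta$-system lemma there is an uncountable $Y\subseteq X$ such that the $r_a$ for $a\in Y$ are pairwise compatible, and the $p_a$ for $a\in Y$ are all equal to one sequence $p$. Let $n$ be its length.

Take $F$ and $U$ from Lemma 13 for $Y$, $M$ and $2^{-n}$. Statement (5) is a first order statement about the ordered field of reals with ground model parameters, so it remains true in the extension. But the condition
$$\Bigl(p^\frown\langle U\rangle,\ \bigcup_{a\in F}r_a\Bigr)$$
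forces $(\dot x+\dot tF)\cap U=\emptyset$. This is a contradiction. ∎

## §4. Restricted sets of dilations

**15. Definition.** Let $\emptyset\ne T\subseteq\mathbb R\setminus\{0\}$. A set $X$ is *$T$-universal* if every null set is disjoint from some $x+tX$ with $x\in\mathbb R$ and $t\in T$.

**16. Theorem.** Assume $\operatorname{cov}(\mathcal N)=\operatorname{cof}(\mathcal N)$. For a nonempty analytic $T\subseteq\mathbb R\setminus\{0\}$ the following are equivalent:

a. The $T$-universal sets are exactly the strongly meager sets.

b. $T$ is countable.

*Proof.* (b)→(a). Let $G$ be null. If $X$ is strongly meager, fix $t\in T$. Some translate of $X$ misses $t^{-1}G$, so some translate of $tX$ misses $G$.

If $X$ is $T$-universal, then some $x+tX$ with $t\in T$ misses the null set $\bigcup_{s\in T}sG$. Hence $x/t+X$ misses $G$.

(a)→(b). An uncountable analytic set contains a Cantor set, and so carries an atomless Borel probability measure $\nu$. For this $\nu$, Lemma 10 gives a $T$-universal set that is not strongly meager. ∎

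## §5. A union of two full measure universal sets

**17. Theorem.** Assume Martin's axiom (which holds under CH). There are full measure universal sets $X^0$ and $X^1$ whose union is not full measure universal.

**18. Notation.** In this section $n$ and $j$ are positive integers.

(1) Let $O_n=\{u\in\mathbb R:\|2^nu\|<n^{-2}\}$ and $O=\limsup_nO_n$. The set $O$ is null. We shall make $X^0\cup X^1$ meet every affine copy of $O$.

(2) For compact $D$ we write $\hat D$ for the Fourier transform of $1_D$, and put
$$\Lambda_{n,j}(D)=\{\xi:\ |\xi|\ge2^{n/j},\ |\hat D(\xi)|\ge n^{-j}\}.$$

(3) Reals $\xi$ and $\xi'$ are *$(n,j)$-close* if $|k\xi-l\xi'|\le n^j$ for some integers $1\le k,l\le n^5$.

(4) For compact $D,D'\subseteq[0,1]$ we write $D\perp D'$ if for every $j$ and all sufficiently large $n$, no member of $\Lambda_{n,j}(D)$ is $(n,j)$-close to a member of $\Lambda_{n,j}(D')$.

The relation $\perp$ is symmetric. Also $[0,1]\perp[0,1]$, since for each $j$ the set $\Lambda_{n,j}([0,1])$ is empty for large $n$.

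**19. Lemma.** Let $D_0\perp D_1$, where both sets have positive measure, and let $z\in\mathbb R$ and $t\neq0$. For all sufficiently large $n$, at least one of $D_0,D_1$ meets $z+tO_n$ in a set of positive measure.

*Proof.* For $n\ge2$ let $\psi(v)=n^2\max(0,1-n^2\|v\|)$. Its Fourier coefficients are $c_0=1$ and
$$c_k=\Bigl(\frac{\sin(\pi k/n^2)}{\pi k/n^2}\Bigr)^2\qquad(k\neq0).$$
They satisfy $\sum_kc_k=n^2$ and $\sum_{|k|>n^5}c_k\le1/n\le1/2$.

If $|D_i\cap(z+tO_n)|=0$, then
$$0=\int_{D_i}\psi\bigl(2^n(u-z)/t\bigr)\,du\ \ge\ \frac{|D_i|}2-n^2\max_{1\le k\le n^5}|\hat D_i(k2^n/t)| .$$
For large $n$ this gives an integer $1\le k_i\le n^5$ with $\xi_i:=k_i2^n/t\in\Lambda_{n,3}(D_i)$. If this happens for both values of $i$, then $k_1\xi_0-k_0\xi_1=0$. For large $n$ that contradicts $D_0\perp D_1$. ∎

We state one more lemma, and postpone its proof to the end of the section.

**20. Lemma.** Let $D\perp D'$, and let $F\subseteq\mathbb R$ be compact. Then $\bigl(D\cap(x+sF)\bigr)\perp D'$ for almost every $(x,s)\in\mathbb R\times[1,2]$.

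**21. Proof of Theorem 17.** Let $\mathfrak c=2^{\aleph_0}$. Martin's axiom implies $\operatorname{cov}(\mathcal N)=\mathfrak c$. List the null $G_\delta$ sets as $\langle G_\alpha:\alpha<\mathfrak c\rangle$, and the pairs in $\mathbb R\times(\mathbb R\setminus\{0\})$ as $\langle(z_\alpha,t_\alpha):\alpha<\mathfrak c\rangle$.

For each $\alpha$ fix a countable family $\mathcal F_\alpha$ of compact sets such that:

- it is closed under finite intersections;
- it contains all closed rational intervals;
- the union of those members that are disjoint from $G_\alpha$ has null complement.

At stage $\alpha<\mathfrak c$ we shall choose pairs $(x^i_\alpha,s^i_\alpha)\in\mathbb R\times[1,2]$ for $i=0,1$, a point $u_\alpha\in z_\alpha+t_\alpha O$, and an index $e_\alpha\in\{0,1\}$. Let
$$X^i_\alpha=\{u_\beta:\beta<\alpha,\ e_\beta=i\}.$$
Let $\mathcal D^i_\alpha$ be the family of all sets
$$[0,1]\cap\bigcap_{\beta\in w}(x^i_\beta+s^i_\beta F_\beta),\qquad w\subseteq\alpha\text{ finite},\quad F_\beta\in\mathcal F_\beta.$$
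This family is closed under finite intersections and has fewer than $\mathfrak c$ members. We maintain:

- (A) $D\perp D'$ for all $D\in\mathcal D^0_\alpha$ and $D'\in\mathcal D^1_\alpha$.
- (B) $X^i_\alpha\cap(x^i_\beta+s^i_\beta G_\beta)=\emptyset$ for all $\beta<\alpha$ and $i=0,1$.

Both conditions hold at $0$ and pass to limit stages. Assume that they hold at $\alpha$.

*The choice of the pairs.* Choose $(x^0_\alpha,s^0_\alpha)$ so that $x^0_\alpha+s^0_\alpha G_\alpha$ misses $X^0_\alpha$, and so that $D\perp D'$ for all $D\in\mathcal D^0_{\alpha+1}$ and $D'\in\mathcal D^1_\alpha$. By Lemma 20 and Fubini's theorem, the excluded pairs form a union of fewer than $\mathfrak c$ planar null sets, so this is possible. In the same way choose $(x^1_\alpha,s^1_\alpha)$ so that $x^1_\alpha+s^1_\alpha G_\alpha$ misses $X^1_\alpha$ and (A) holds at $\alpha+1$.

*The choice of the index.* There is $e\in\{0,1\}$ such that every member of $\mathcal D^e_{\alpha+1}$ of positive measure meets $z_\alpha+t_\alpha O_n$ in positive measure for infinitely many $n$. Indeed, a counterexample for each value of $e$ would contradict (A) and Lemma 19. Let $e_\alpha=e$.

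*The choice of the point.* Order the members of $\mathcal D^e_{\alpha+1}$ of positive measure by inclusion. Two of them are compatible whenever their intersection has positive measure, so this order satisfies the countable chain condition. The following sets are dense in it:
$$\{D:D\subseteq z_\alpha+t_\alpha O_n\text{ for some }n>m\}\qquad(m<\omega),$$
$$\{D:D\cap(x^e_\beta+s^e_\beta G_\beta)=\emptyset\}\qquad(\beta\le\alpha).$$
For the first kind, we use the choice of $e$ and the fact that the open set $z_\alpha+t_\alpha O_n$ is a countable union of sets $x^e_0+s^e_0I$ with $I$ a closed rational interval. For the second kind, we use the last requirement on $\mathcal F_\beta$.

Martin's axiom gives a filter that meets all these dense sets. Its members are compact and have the finite intersection property, so they have a common point $u_\alpha$. Then $u_\alpha\in z_\alpha+t_\alpha O$, and (B) holds at $\alpha+1$. This completes the recursion.

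Let $X^i=\bigcup_\alpha X^i_\alpha$. By (B), the affine copy $(X^i-x^i_\beta)/s^i_\beta$ misses $G_\beta$, so $X^i$ is full measure universal. On the other hand, $X^0\cup X^1$ meets every affine copy of $O$. Hence every affine copy of $X^0\cup X^1$ meets the null set $O$. ∎

**Proof of Lemma 20.** It is enough to verify the condition in 18(4) for a fixed $j$. Write $E_{x,s}=D\cap(x+sF)$. Let $\Omega_n$ be the set of all $\xi$ with $|\xi|\ge2^{n/j}$ that are $(n,j)$-close to a member of $\Lambda_{n,j}(D')$. We must show that for almost every $(x,s)$,
$$|\hat E_{x,s}(\xi)|<n^{-j}\quad\text{for all sufficiently large }n\text{ and all }\xi\in\Omega_n.\tag{6}$$

First we replace $\Omega_n$ by a finite set of polynomial size. Put $\rho=n^{-j}/20$. The Fourier transform of a compact subset of $[0,1]$ is $2\pi$-Lipschitz. So $|\hat D'|\ge n^{-j}/2$ within distance $\rho$ of each point of $\Lambda_{n,j}(D')$. Since $\|\hat D'\|_2\le1$, a $1$-separated subset of $\Lambda_{n,j}(D')$ has at most $40n^{3j}$ points.

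It follows that $\Lambda_{n,j}(D')$ is covered by at most $40n^{3j}$ intervals of length $2$. Hence $\Omega_n$ is covered by at most $40n^{3j+10}$ intervals of length $4n^{j+5}$. So there is a set $\Gamma_n\subseteq\Omega_n$, with at most a constant times $n^{5j+15}$ points, such that every point of $\Omega_n$ is within distance $\rho$ of $\Gamma_n$.

Next let $L=7j+17$ and $J=L+6$. Suppose that $n$ is large, $\xi\in\Omega_n$ and $|\eta|\le n^L$. Then
$$|\xi+\eta|\ge2^{n/j}-n^L\ge2^{n/J}.$$
Also $n^j+n^{L+5}\le n^J$, so $\xi+\eta$ is $(n,J)$-close to a member of $\Lambda_{n,j}(D')\subseteq\Lambda_{n,J}(D')$. Since $D\perp D'$, we conclude that for all large $n$,
$$|\hat D(\xi+\eta)|<n^{-J}\qquad(\xi\in\Omega_n,\ |\eta|\le n^L).\tag{7}$$

As a function of $x$, the quantity
$$\hat E_{x,s}(\xi)=\int1_D(u)e^{-2\pi i\xi u}\,1_{sF}(u-x)\,du$$
is a convolution. Plancherel's theorem therefore gives
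$$\int_1^2\!\!\int_{\mathbb R}|\hat E_{x,s}(\xi)|^2\,dx\,ds=\int_{\mathbb R}|\hat D(\xi+\eta)|^2\,w(\eta)\,d\eta,$$
where
$$w(\eta)=\int_1^2s^2|\hat F(s\eta)|^2\,ds .$$
From $\|\hat F\|_2^2=|F|$ we get $\int w\le2|F|$ and $w(\eta)\le4|F|/|\eta|$. For $|\eta|\le n^L$ we use (7), and for $|\eta|>n^L$ we use $\|\hat D\|_2\le1$. For large $n$ and all $\xi\in\Omega_n$ this yields
$$\int_1^2\!\!\int_{\mathbb R}|\hat E_{x,s}(\xi)|^2\,dx\,ds\le2|F|n^{-2J}+4|F|n^{-L}\le6|F|n^{-L}.$$

By Chebyshev's inequality, the set of pairs $(x,s)$ with $|\hat E_{x,s}(\xi)|\ge n^{-j}/2$ for some $\xi\in\Gamma_n$ has measure at most a constant times
$$n^{5j+15}\,n^{2j}\,n^{-L}=n^{-2}.$$
By the Borel–Cantelli lemma, almost every pair lies in only finitely many of these sets. For such a pair and all large $n$, the Lipschitz bound gives
$$|\hat E_{x,s}(\xi)|<n^{-j}/2+2\pi\rho<n^{-j}\qquad\text{for all }\xi\in\Omega_n.$$
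This is (6). ∎

## Bibliography

[1] T. Bartoszyński, Additivity of measure implies additivity of category. Trans. Amer. Math. Soc. 281 (1984), 209–213.

[2] T. Bartoszyński and H. Judah, Set Theory: On the Structure of the Real Line. A K Peters, 1995.

[3] T. Bartoszyński and S. Shelah, Strongly meager sets do not form an ideal. J. Math. Log. 1 (2001), 1–34.

[4] T. Bartoszyński and S. Shelah, Strongly meager sets of size continuum. Arch. Math. Logic 42 (2003); arXiv:math/0211023.

[5] T. J. Carlson, Strong measure zero and strongly meager sets. Proc. Amer. Math. Soc. 118 (1993), 577–586.

[6] M. Elekes and J. Steprāns, Less than $2^\omega$ many translates of a compact nullset may cover the real line. Fund. Math. 181 (2004), 89–96.

[7] P. Erdős, K. Kunen and R. D. Mauldin, Some additive properties of sets of real numbers. Fund. Math. 113 (1981), 187–199.

[8] Y. Jung and C.-K. Lai, Topological Erdős similarity conjecture and strong measure zero sets. arXiv:2410.01275.

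[9] I. Łaba and M. Pramanik, Maximal operators and differentiation theorems for sparse sets. Duke Math. J. 158 (2011), 347–411.

[10] S. Shelah, Every null-additive set is meager-additive. Israel J. Math. 89 (1995), 357–376.

[11] T. Wolff, A Kakeya-type problem for circles. Amer. J. Math. 119 (1997), 985–1026.

[12] A. Yavicoli, The full-measure Erdős similarity conjecture for perfect sets. Preprint, arXiv:2612.43180.
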